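\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{{\mathcal R}_P}
\newcommand{\HP}{{\mathcal H}_P}
\newcommand{\tHP}{\tilde{\mathcal H}_P}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\lk}{lk}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Birational geometry of adjoints of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convex polytope whose facet hyperplanes are in general position has a unique adjoint hypersurface, which is the zero locus of its canonical form.
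We determine, in every dimension, when this hypersurface can be removed by a birational map.
This happens exactly when all multiples of the adjoint are unique as well, and it is decided by a linear program on the non-faces of the polytope.
We list the combinatorial types that occur: they are the sections of products of simplices by a lexicographic hyperplane.
For every polytope of such a type we construct a Cremona transformation which maps its interior diffeomorphically onto the interior of a simplex and preserves canonical forms.
The same list answers a question in commutative algebra.
It describes all Gorenstein squarefree monomial ideals in the linkage class of a complete intersection.
These are the ones whose log canonical threshold is larger than their height minus one.
\end{abstract}

\section{Introduction}

The ratios of the barycentric coordinates of a simplex identify its interior with the positive orthant, and they do so birationally.
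On a general convex polytope, the barycentric coordinates of Wachspress~\cite{Wachs} and Warren~\cite{War} are rational functions with a common denominator, the \emph{adjoint}.
This article asks to what extent the adjoint prevents a polytope from being birationally equivalent to a simplex.

Let $P\subset\R^n\subset\PP^n$ be a convex polytope of dimension $n\geq 1$ with $d$ facets, defined by homogeneous linear forms $x_1,\ldots,x_d$ that are non-negative on $P$. Throughout we write
$$r:=d-n-1.$$
The arrangement $\HP$ of the facet hyperplanes is \emph{simple} if no $n+1$ of them have a common point in complex projective space. In that case $P$ is a simple polytope.
The \emph{nerve} $\Delta_P$ of a simple polytope is the simplicial complex of those sets of facets that have a common point.
Its minimal non-faces are called \emph{missing faces}.
The \emph{residual arrangement} $\RP$ is the union of the linear spaces $\{x_i=0 \text{ for } i\in M\}$, where $M$ runs over the missing faces.

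Our starting point is a theorem of Kohn and Ranestad~\cite[Thm.~2.1]{KR}:
\emph{if $\HP$ is simple, then exactly one hypersurface $A_P$ of degree $r$ contains $\RP$, and it contains no vertex of~$P$.}
They identified $A_P$ with the zero locus of Warren's adjoint and related it to the adjoints of classical birational geometry.
In that language, their theorem computes a geometric genus. We study the plurigenera.

\paragraph{\textbf{Canonical forms.}}
Arkani-Hamed, Bai and Lam~\cite{ABL} attach to $P$ a rational $n$-form $\Omega_P$, its \emph{canonical form}, which is well defined up to sign.
Its residue along a facet is the canonical form of that facet, and its iterated residues at the vertices are $\pm1$.
Its density at an interior point $u$ is the normalized volume of the polytope dual to $P-u$. Moreover
\begin{equation}\label{eq:canonical}
\Omega_P=\frac{A}{x_1x_2\cdots x_d}\,\varpi ,
\end{equation}
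where $A$ is an equation of the adjoint and $\varpi$ generates $\omega_{\PP^n}(n+1)$; see~\cite{Gaetz} and~\cite[Thms.~1, 3, 5]{Lam}.

A \emph{positive parametrization} of $P$ is a real birational map $y:\PP^n\dashrightarrow(\PP^1)^n$ which restricts to a diffeomorphism from the interior of $P$ onto $\R^n_{>0}$ and satisfies
\begin{equation}\label{eq:dlog}
\Omega_P=\pm\dlog y_1\wedge\cdots\wedge\dlog y_n.
\end{equation}
Equivalently, it is a Cremona transformation which takes the interior and the canonical form of $P$ to those of a simplex.
Such coordinates are a basic tool for toric varieties, positroid cells and cluster varieties.
For polytopes one works instead with push-forwards along toric maps, whose degree is in general larger than one~\cite[Thm.~6]{Lam}.
The obstacle is that the right hand side of~\eqref{eq:dlog} has no zeros on $(\PP^1)^n$.
We say that the adjoint is \emph{contractible} if $\Omega_P$ vanishes along no divisor on some normal projective variety birational to $\PP^n$.

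\paragraph{\textbf{Multiple adjoints.}}
Let $\HP$ be simple. For $m\geq1$ we denote by $p_m(P)$ the dimension of the space of forms of degree $mr$ that have multiplicity at least $m$ along $\RP$.
These are the logarithmic plurigenera of the strict transform of $\HP$ on a blowup of $\PP^n$ (see Remark~\ref{rem:blowup}).
The theorem of Kohn and Ranestad says that $p_1(P)=1$.

A \emph{cover} of $\Delta_P$ is a vector $a\in\R^d_{\geq0}$ with $\sum_{i\in M}a_i\geq1$ for all missing faces $M$. We set
\begin{equation}\label{eq:tau}
\tau(P):=\min\{a_1+\cdots+a_d \mid a \text{ is a cover of } \Delta_P\}.
\end{equation}

\begin{example}
For a $d$-gon with $d\geq4$ we have $\tau=d/2$ and $r=d-3$.
The nine residual points of a hexagon are double points both of the doubled adjoint cubic and of the union of the six edge lines, so $p_2\geq 2$.
For quadrangles and pentagons $p_2=1$. Both observations appear in~\cite[proof of Cor.~4.2]{KR}.
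\hfill$\diamondsuit$
\end{example}

\paragraph{\textbf{Lexicographic sections.}}
A \emph{word} $w$ consists of the \emph{letters} $G=\{1,\ldots,n+1\}$, a map $c:G\to C$ to a finite set of \emph{colors}, and signs $\varepsilon_0,\varepsilon_1,\ldots,\varepsilon_{n+1}\in\{\pm1\}$ that are not all equal.
The colors define a product of simplices
$$Q_w:=\Big\{x\in\R^{n+1}_{\geq0}\;\Big|\; z_j:=1-\sum_{c(p)=j}x_p\geq0\ \text{ for all } j\in C\Big\},$$
and the signs define a hyperplane section
$$L_w:=Q_w\cap\{\varepsilon_0+2\varepsilon_1x_1+4\varepsilon_2x_2+\cdots+2^{n+1}\varepsilon_{n+1}x_{n+1}=0\}.$$
This is a simple polytope of dimension $n$. We call it a \emph{lexicographic section}.

\paragraph{\textbf{The classification.}}
Our main result is the following. Recall that an ideal is \emph{licci} if it is in the linkage class of a complete intersection (see Section~\ref{sec:linkage}).

\begin{theorem}\label{thm:main}
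Let $P$ be an $n$-dimensional polytope with $d$ facets whose hyperplane arrangement is simple. The following are equivalent.
\begin{enumerate}
\item[(a)] All multiples of the adjoint are unique: $p_m(P)=1$ for every $m\geq1$.
\item[(b)] The adjoint of $P$ is contractible.
\item[(c)] $P$ has a positive parametrization.
\item[(d)] $\tau(P)>d-n-1$.
\item[(e)] $P$ is combinatorially equivalent to a lexicographic section.
\item[(f)] The Stanley--Reisner ideal of $\Delta_P$ is licci.
\end{enumerate}
If $\tau(P)<d-n-1$, then $P$ is of general type, i.e., $\limsup_{m} p_m(P)/m^n>0$.
\end{theorem}

The equivalence of (a) and (c) resembles Castelnuovo's rationality criterion: a condition on plurigenera produces a birational map. Here it holds in all dimensions.
We show (b)$\Rightarrow$(a)$\Rightarrow$(d) in Section~\ref{sec:multiple}.
The main step is (d)$\Rightarrow$(e), which we prove in Section~\ref{sec:lex}.
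The implication (e)$\Rightarrow$(c) is given by closed formulas and needs no genericity (for a proof, see Section~\ref{sec:param}).

\begin{theorem}\label{thm:param}
Every convex polytope that is combinatorially equivalent to a lexicographic section has a positive parametrization.
\end{theorem}

\begin{example}\label{ex:pentagon}
For the pentagon $\{0\leq u,v\leq 2,\ u+v\geq1\}$ our construction gives
$$y_1=\frac{4(u+v-1)}{(2-u)(2-v)},\qquad y_2=\frac{u(2-v)}{2v(1+u)},$$
and indeed
$$\dlog y_2\wedge\dlog y_1=\frac{(uv+2u+2v)\,du\wedge dv}{uv(u+v-1)(2-u)(2-v)}.$$
The adjoint conic $uv+2u+2v=0$ is contracted to the point $(-1,-1)$.
\hfill$\diamondsuit$
\end{example}

A positive parametrization need not extend to the boundary of $P$.
In Proposition~\ref{prop:mmp} we contract the adjoint without changing a neighborhood of $P$.
So the polytopes that satisfy the conditions of Theorem~\ref{thm:main} are \emph{birationally simplex-like} in the sense of Lam~\cite[\S3.1]{Lam}.
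The next two consequences are proven at the end of Section~\ref{sec:linkage}.

\begin{corollary}\label{cor:list}
The conditions of Theorem~\ref{thm:main} hold whenever $d\leq n+3$. They imply $d\leq 2n+1$, and this bound is attained for all $n\geq2$.
In particular, they hold for finitely many combinatorial types in each dimension: triangles, quadrangles and pentagons for $n=2$, and the first six types in Table~\ref{tab:types} for $n=3$.
If $d\geq 2n+3$, then $P$ is of general type.
\end{corollary}

\begin{corollary}\label{cor:faces}
Let $P$ be an arbitrary convex polytope such that~\eqref{eq:dlog} holds for some birational map $y$.
Then every face of $P$ whose own hyperplane arrangement is simple is combinatorially a lexicographic section.
In particular, every two-dimensional face has at most five edges.
\end{corollary}

\begin{table}[ht]
\centering
\caption{The nine types in~\cite[Table~1]{KR}.}
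\label{tab:types}
\smallskip
\begin{tabular}{llccc}
\hline
polytope & facet sizes & $r$ & $\tau$ & contractible adjoint\\
\hline
tetrahedron & $3333$ & $0$ & $1$ & yes\\
triangular prism & $44433$ & $1$ & $2$ & yes\\
cube & $444444$ & $2$ & $3$ & yes\\
wedge over a pentagon & $554433$ & $2$ & $5/2$ & yes\\
cube with a vertex cut off & $5554443$ & $3$ & $10/3$ & yes\\
pentagonal prism & $5544444$ & $3$ & $7/2$ & yes\\
wedge over a hexagon & $6644433$ & $3$ & $3$ & no\\
hexagonal prism & $66444444$ & $4$ & $4$ & no\\
dual of the snub disphenoid & $55554444$ & $4$ & $4$ & no\\
\hline
\end{tabular}
\end{table}

\begin{remark}
The simplicity of $\HP$ cannot be dropped from Theorem~\ref{thm:main}.
A product of two pentagons has a positive parametrization, although $\tau=r=5$.
By the theorem, it loses this property when its facets are perturbed generically.
\hfill$\diamondsuit$
\end{remark}

\paragraph{\textbf{Linkage.}}
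Huneke and Ulrich~\cite{HU87} found a numerical obstruction to the licci property, which we recall in Theorem~\ref{thm:HU}.
Later they gave an algorithm that recognizes the licci ideals among monomial ideals of finite colength~\cite{HU07}.
In the squarefree case, Kimura, Terai and Yoshida~\cite{KTY} classified the licci ideals generated by quadrics; for recent work on squarefree and on quadratic licci ideals see~\cite{BCJ,MMM}.
Our combinatorial arguments do not use convexity, so they settle the Gorenstein squarefree case in all heights and degrees.
By Howald's formula~\cite{How}, the number~\eqref{eq:tau} is the log canonical threshold of the Stanley--Reisner ideal.

\begin{theorem}\label{thm:licci}
Let $\Delta$ be a homology sphere of dimension $n-1\geq0$ over an infinite field, on a ground set with $d$ elements.
Its Stanley--Reisner ideal, which has height $d-n$, is licci if and only if $\tau(\Delta)>d-n-1$.
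This holds if and only if $\Delta$ is the nerve of a lexicographic section. In particular, every licci homology sphere is polytopal.
\end{theorem}

Several questions remain open.

\begin{problem}
Is there an integer $m$, independent of the dimension, such that $p_m(P)=1$ already implies the conditions in Theorem~\ref{thm:main}? Does $m=6$ work?
The only step in our proof that uses covers with unbounded denominators is Lemma~\ref{lem:exact}.
\end{problem}

\begin{problem}
Determine the growth of $p_m(P)$ when $\tau(P)=d-n-1$.
Which polytopes with non-simple hyperplane arrangements have positive parametrizations?
\end{problem}

\section{Multiple adjoints}\label{sec:multiple}

In this section $\HP$ is simple, so it is a divisor with simple normal crossings. We first place the numbers $p_m(P)$ in their geometric context.

\begin{remark}\label{rem:blowup}
Let $\pi:X\to\PP^n$ be obtained by blowing up all intersections of facet hyperplanes that lie in $\RP$, in order of increasing dimension.
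The strict transform $\tHP$ has simple normal crossings, and its strata are the strict transforms of the spans of the faces of $P$.
Let $h$ be the hyperplane class, and let $E_K$ be the exceptional divisor over the intersection indexed by a non-face $K$.
The coefficient of $E_K$ is $|K|-1$ in $K_X$ and $-|K|$ in $\tHP$. Hence
$$K_X+\tHP\sim rh-\sum_K E_K\qquad\text{and}\qquad p_m(P)=h^0\big(X,m(K_X+\tHP)\big).$$
This is a variant of the blowup used in~\cite[\S4]{KR}.
\hfill$\diamondsuit$
\end{remark}

\begin{proposition}\label{prop:unique}
If the adjoint of $P$ is contractible, then $p_m(P)=1$ for all $m\geq1$.
\end{proposition}

\begin{proof}
Let $V$ be a normal projective model on which $\Omega_P$ has no zeros, and let $f\neq0$ be a form of degree $mr$ with multiplicity at least $m$ along $\RP$.
We show that the rational function $f/A^m$ has no pole on $V$. It is then constant.

Let $v$ be the valuation of a prime divisor $D\subset V$, and let $\xi$ be the generic point of its center in $\PP^n$. We dehomogenize at $\xi$.
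By~\eqref{eq:canonical}, $\Omega_P$ is $A$ times a local generator of $\omega_{\PP^n}(\HP)$. Therefore
$$0\geq \mathrm{ord}_D(\Omega_P)=\alpha-1+v(A),$$
where $\alpha$ is the log discrepancy of $D$ with respect to $(\PP^n,\HP)$.
As $\HP$ has simple normal crossings, $\alpha$ is a non-negative integer, and it is zero only if the center of $D$ is an intersection of facet hyperplanes.

If $v(A)=0$, then $v(f/A^m)\geq0$. Otherwise $v(A)=1$ and $\alpha=0$.
Now the center is an intersection of facet hyperplanes contained in $A_P$.
Since $A_P$ contains no vertex of $P$, this intersection lies in $\RP$.
So $f\in\mathfrak m_\xi^m$, and $v(f)\geq m=v(A^m)$.
\end{proof}

\begin{proposition}\label{prop:monomials}
If $\tau(P)\leq r$, then $p_m(P)\geq2$ for some $m$. If $\tau(P)<r$, then $P$ is of general type.
\end{proposition}

\begin{proof}
Choose a rational cover $a$ which attains the minimum $\tau$ in~\eqref{eq:tau}, and let $m$ be a common denominator of its entries.
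The monomial $\prod_i x_i^{ma_i}$ has multiplicity at least $m$ along $\RP$.
Its products with all forms of degree $m(r-\tau)$ span a space of dimension $\binom{m(r-\tau)+n}{n}$.
They vanish at a common vertex of $P$, whereas $A^m$ does not. Thus $p_m(P)>\binom{m(r-\tau)+n}{n}$, which gives both assertions.
\end{proof}

\section{Lexicographic sections}\label{sec:lex}

Our goal in this section is to classify the complexes with $\tau>r$. We fix an infinite field $\Bbbk$.
By a \emph{sphere} we mean a simplicial complex $\Delta$ of dimension $n-1\geq-1$ on a finite ground set $E$ such that the link of each face $K$ has the $\Bbbk$-homology of a sphere of dimension $n-1-|K|$.
We allow \emph{ghosts}, i.e., elements of $E$ that are not vertices. They are the missing faces with one element.
We set $r=|E|-n-1$, and define covers and $\tau(\Delta)$ as in~\eqref{eq:tau}. The \emph{size} of a cover is the sum of its entries.
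We often write $i$ for the singleton $\{i\}$.

\begin{remark}\label{rem:spheres}
We use the following facts without further comment.
\begin{enumerate}
\item All facets of a sphere have $n$ elements. Each \emph{ridge}, i.e., face with $n-1$ elements, lies in exactly two facets, and any two facets are connected through ridges.
If $n\geq1$, there are at least $n+1$ vertices. If $n=3$, the complex triangulates $S^2$, so its graph is planar.
\item Deleting a ghost from $E$ lowers both $\tau$ and $r$ by one.
\item The link of a face $K$ is a sphere on the ground set $E\setminus K$ with the same number $r$.
A cover of the link, extended by zero, is a cover of $\Delta$. So the inequality $\tau>r$ passes to links.
\hfill$\diamondsuit$
\end{enumerate}
\end{remark}

For a word $w$, let $\Delta_w$ be the complex on $G\sqcup C$ whose faces are the sets of functions $x_p$, $z_j$ with a common zero on $L_w$.
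We call $w$ \emph{normalized} if $\varepsilon_n\neq\varepsilon_{n+1}$ and $c(n)=c(n+1)$.

\begin{theorem}\label{thm:structure}
Every complex $\Delta_w$ is a sphere with $\tau>r$.
Conversely, let $\Delta$ be a sphere with $n\geq1$ and $\tau>r$. Then either $\Delta$ is the boundary of a simplex, possibly with ghosts, or there is a normalized word $w$ with $E=G\sqcup C$ and $\Delta=\Delta_w$.
\end{theorem}

We begin with the faces of $\Delta_w$.
A set $Y\subset G$ is \emph{rainbow} if its letters have distinct colors. Its \emph{sign} is $\varepsilon_{\max Y}$, where $\max\emptyset=0$.
The vertices of $Q_w$ are the indicator vectors of the rainbow sets.
As $2^p>1+2+\cdots+2^{p-1}$, the affine function defining $L_w$ is nonzero at the vertex $Y$ and has the sign of $Y$.
So $L_w$ is a transversal section of $Q_w$, and $\Delta_w$ is its nerve, possibly with ghosts. It is a sphere with $r=|C|$.

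For $K\subset G$ and $J\subset C$, we call a rainbow set $Y$ \emph{compatible} with $K\cup J$ if $Y\cap K=\emptyset$ and $J\subset c(Y)$.
These sets are the vertices of the face of $Q_w$ defined by $K\cup J$. Hence
\begin{equation}\label{eq:faces}
K\cup J\in\Delta_w\iff\text{rainbow sets of both signs are compatible with }K\cup J.
\end{equation}
In particular, the following are non-faces, for $j\in C$ and $q\in G$:
\begin{align*}
Z_j&:=\{j\}\cup\{p\in G\mid c(p)=j\},\\
N_0&:=\{p\in G\mid \varepsilon_p\neq\varepsilon_0\},\\
N_q&:=\{c(q)\}\cup\{p\in G\mid p<q,\ c(p)=c(q)\}\cup\{p\in G\mid p>q,\ \varepsilon_p\neq\varepsilon_q\}.
\end{align*}
Indeed, no rainbow set is compatible with $Z_j$. A set $Y$ compatible with $N_q$, where $q\geq0$, has $\max Y\geq q$ and therefore has sign $\varepsilon_q$.

\begin{lemma}\label{lem:packing}
For every word $w$ we have $\tau(\Delta_w)>r$.
\end{lemma}

\begin{proof}
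We set $\nu_0=1$ and define integers $\nu_1,\ldots,\nu_{n+1}$ recursively by
\begin{equation}\label{eq:nu}
\sum_{1\leq q\leq p:\ c(q)=c(p)}\nu_q\;=\sum_{0\leq q<p:\ \varepsilon_q\neq\varepsilon_p}\nu_q .
\end{equation}
To see that they are non-negative, consider the numbers defined so far. Let $m_j$ be the sum of those of color $j$, and let $b_+$ and $b_-$ be the sums of those of either sign.
Initially $m_j\leq\min(b_+,b_-)$ for all $j$.
Suppose that the next letter $p$ has color $j$ and, say, sign $+$. Then $\nu_p=b_--m_j\geq0$.
The new value of $m_j$ is $b_-$, and the new value of $b_+$ is $b_+-m_j+b_-\geq b_-$. So the inequalities persist.

Let $k=\sum_q\nu_q$. We take each $N_q$ with multiplicity $\nu_q$ and each $Z_j$ with multiplicity $k-\sum_{c(q)=j}\nu_q$.
This is a family of $rk+1$ non-faces. Each color lies in exactly $k$ of them, and by~\eqref{eq:nu} so does each letter.
Summing over the family shows that every cover has size at least $r+1/k$.
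\end{proof}

The count $rk+1$ was suggested by the partitions that Guerrieri, Ni and Weyman~\cite{GNW} attach to licci ideals. We do not use their results.

We now turn to the converse. The first step shows that every missing face supports a bistellar flip.

\begin{lemma}\label{lem:flip}
Let $\Delta$ be a sphere with $\tau>r$, and let $S$ be a missing face.
There is a set $G\supset S$ with $n+1$ elements such that $G\setminus i\in\Delta$ for all $i\in S$.
Thus $S$ is the only missing face contained in $G$.
\end{lemma}

\begin{proof}
We use induction on $|E|$. Let $s=|S|$ and $t=n+1-s\geq 0$.
If $s=1$, we add any facet to $S$. If $t=0$, we take $G=S$.
So let $s\geq2$ and $t\geq1$. By induction we may assume that there are no ghosts.

Suppose that some $v\notin S$ satisfies $(S\setminus i)\cup v\in\Delta$ for all $i\in S$.
Then $S$ is a missing face of $\lk(v)$. We apply the induction hypothesis to this link and add $v$ to the resulting set.

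It remains to derive a contradiction if there is no such $v$.
For $i\in S$, the set $S\setminus i$ is a missing face of $\lk(i)$.
By induction there is a set $T_i\subset E\setminus S$ with $t$ elements such that
\begin{equation}\label{eq:Ti}
(S\setminus j)\cup T_i\in\Delta\qquad\text{for all } j\in S\setminus i .
\end{equation}
The sets $T_i$ are pairwise disjoint, since a common element of two of them could serve as $v$.
If $s\geq3$, then~\eqref{eq:Ti} also shows that every element of $T:=\bigcup_i T_i$ is adjacent to every element of $S$. We distinguish three cases.

Let $s=2$. The two elements of $S$ are not adjacent and have no common neighbor. As $n\geq2$, each of them has at least $n$ neighbors.
So $|E|\geq2n+2$, and the constant vector $\frac12$ is a cover of size $|E|/2\leq r$, a contradiction.

Let $s\geq3$ and $t=1$. By~\eqref{eq:Ti}, the ridge $S\setminus j$ lies in $s-1$ facets. Hence $s=n=3$.
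Now $S$ and $T$ span a complete bipartite graph $K_{3,3}$, which contradicts planarity.

Let $s\geq3$ and $t\geq2$. We put the weight $\frac13$ on the elements of $S$, the weight $\frac12$ on those of $T$, and $\frac23$ on all others.
A missing face with two elements, one of them in $S$, has its other element outside of $S\cup T$. So these weights form a cover.
Its size is at most $|E|-\frac23s-\frac12st$, and
$$\tfrac23s+\tfrac12st-(s+t)=\tfrac12(s-2)t-\tfrac13s\geq\tfrac23s-2\geq0 .$$
As $s+t=n+1$, the size is at most $r$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $\Delta$ be a sphere with $\tau>r$. There are a missing face $S$ and a set $C\subset E\setminus S$ with $r$ elements such that every other missing face has exactly one element in $C$.
\end{lemma}

\begin{proof}
For each missing face $S$, let $C_S$ be the complement of a set $G$ as in Lemma~\ref{lem:flip}.
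It has $r$ elements, is disjoint from $S$, and meets all other missing faces.
If the assertion fails, then each $C_S$ meets some missing face at least twice.
Following these choices, we find distinct missing faces $S_1,\ldots,S_\ell$ with $|C_{S_{i-1}}\cap S_i|\geq2$ for all $i$ modulo $\ell$.
Then $\sum_i|C_{S_i}\cap M|\geq\ell$ for every missing face $M$: at most one summand is zero, and in that case another one is at least two.
So the average of the indicator vectors of the sets $C_{S_i}$ is a cover of size $r$, a contradiction.
\end{proof}

We fix $\Delta$, $S$ and $C$ as in Lemma~\ref{lem:exact}, and write $G=E\setminus C$ and $T=G\setminus S$.
If $T$ is empty, then $\Delta$ contains the boundary of the $n$-simplex $S$ and is equal to it. So we assume $T\neq\emptyset$.
For $(i,t)\in S\times T$, the ridge $G\setminus\{i,t\}$ lies in the facet $G\setminus i$.
Its other facet cannot be $G\setminus t$, which contains $S$. Hence it is obtained by adding an element $\gamma(i,t)\in C$.
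We regard $\gamma$ as a matrix of colors, with rows indexed by $S$ and columns by $T$.

\begin{lemma}\label{lem:matrix}
For $K\subset G$ and $J\subset C$, the set $K\cup J$ is a face of $\Delta$ if and only if $S\not\subset K$ and each color in $J$ occurs in the submatrix of $\gamma$ on $(S\setminus K)\times(T\setminus K)$.
\end{lemma}

\begin{proof}
By the choice of $C$, the set $K\cup J$ is a face if and only if $S\not\subset K$ and $K\cup j$ is a face for each $j\in J$.
If $j$ occurs in the submatrix, then $K\cup j$ is a face by the definition of $\gamma$.

Conversely, let $K\cup j$ be a face. We may assume that $K\subset G$ is maximal with this property.
Then all vertices of $\lk(K\cup j)$ lie in $C$. By the first sentence of the proof, they form a face of this link.
As the link is a sphere, it has no vertices at all. So $K\cup j$ is a facet, and $G\setminus K$ has two elements.
At least one of them lies in $S$. If both did, the ridge $K$ would lie in three facets.
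Thus $G\setminus K=\{i,t\}$ with $(i,t)\in S\times T$, and $\gamma(i,t)=j$.
\end{proof}

\begin{lemma}\label{lem:line}
Every non-empty submatrix of $\gamma$ has a constant row or a constant column.
\end{lemma}

\begin{proof}
We refer to rows and columns as \emph{lines}. Suppose that $S'\times T'$ is a minimal submatrix without a constant line.
The link of $G\setminus(S'\cup T')$ is described by this submatrix as in Lemma~\ref{lem:matrix}, so we may assume that it is all of $\gamma$.
Let $\beta_j$ be the largest number of entries of color $j$ no two of which share a line. We claim that
\begin{equation}\label{eq:beta}
\gamma\text{ is an } m\times m \text{ matrix for some $m$, and }\ \sum_{j\in C}\beta_j\geq2m .
\end{equation}

There are at least two rows and two columns. In a $2\times2$ matrix without a constant line, equal entries never share a line, so~\eqref{eq:beta} holds.
Otherwise we may assume, by the symmetry of the claim, that there are at least three rows.
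By minimality, deleting any row makes some column constant. Different rows yield different columns, as no column is constant.
So there are at least as many columns as rows, and the same argument applies with their roles exchanged.
Hence $\gamma$ is an $m\times m$ matrix with $m\geq3$, and each line has a \emph{main color} and exactly one \emph{exceptional} entry of another color.
The exceptional entries of the rows lie in distinct columns, and those of the columns lie in distinct rows.

If two rows had the same main color, their exceptional entries would span a $2\times2$ submatrix without a constant line.
So the rows have distinct main colors, and so do the columns.
In each row, at least $m-2$ entries are exceptional neither for their row nor for their column, and at such an entry the two main colors agree.
It follows that $m=3$, and that each row crosses a column with the same main color $j$ in an entry of color $j$.
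This row and this column each contain a second entry of color $j$, so $\beta_j\geq2$. As there are three such colors, \eqref{eq:beta} follows.

Now we give the weight $1/m$ to each element of $G$ and the weight $1-\beta_j/m$ to each $j\in C$.
The set $S$ has weight one. Every other missing face is of the form $K\cup j$, and $|K|\geq\beta_j$ by Lemma~\ref{lem:matrix}.
So we have a cover of size $2+r-\sum_j\beta_j/m\leq r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The first assertion is Lemma~\ref{lem:packing}. For the second we keep the notation above, and we may assume $T\neq\emptyset$.
By Lemma~\ref{lem:line} we can delete constant lines of $\gamma$, one at a time, until one row and one column remain.
(When a single row is left, all columns are constant, and vice versa.)
We label the deleted elements of $G$ by $1,\ldots,n-1$, and let $c(p)$ be the color of the line $p$ at the time of its deletion.
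The last two elements get the labels $n$ and $n+1$, and both get the color of the last entry.
We set $\varepsilon_p=-1$ for $p\in S$ and $\varepsilon_p=1$ for $p\in T\cup\{0\}$.
This is a normalized word $w$. For letters $p<p'$ of opposite signs, the corresponding entry of $\gamma$ is $c(p)$.

We compare Lemma~\ref{lem:matrix} with~\eqref{eq:faces}. Let $U=G\setminus K$.
For $J=\emptyset$, both criteria say that $U$ meets $S$.
For $J\neq\emptyset$, both fail unless each $j\in J$ is the color of a letter in $U$.
In that case let $q_j$ be the first such letter, and let $q=\max_{j\in J}q_j$.
The color $j$ occurs in the submatrix on $U$ if and only if the letters $p\geq q_j$ of $U$ take both signs.
The maxima of the rainbow sets compatible with $K\cup J$ are exactly the letters $p\geq q$ of $U$.
So both criteria say that the letters $p\geq q$ of $U$ take both signs. Hence $\Delta=\Delta_w$.
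\end{proof}

\section{Positive parametrizations}\label{sec:param}

In this section $P$ is combinatorially equivalent to a lexicographic section, and $\HP$ need not be simple.
Theorem~\ref{thm:param} is clear for a simplex.
In all other cases, Remark~\ref{rem:spheres} and both parts of Theorem~\ref{thm:structure} allow us to assume that $\Delta_P=\Delta_w$ for a normalized word $w$, without ghosts.
We denote the facet forms of $P$ accordingly by $x_p$ for $p\in G$ and $z_j$ for $j\in C$, and write
$$S=\{p\in G\mid\varepsilon_p\neq\varepsilon_0\},\qquad T=G\setminus S.$$

The parametrization comes from a single determinant of $n+1$ linear forms:
\begin{equation}\label{eq:D}
D(s_1,\ldots,s_{n+1}):=\det\big(x_1-s_1z_{c(1)},\ \ldots,\ x_{n+1}-s_{n+1}z_{c(n+1)}\big)=\sum_{Y\text{ rainbow}}\delta_Y\prod_{p\in Y}s_p .
\end{equation}
Here $\delta_Y=(-1)^{|Y|}[Y]$, where $[Y]$ arises from $\det(x_1,\ldots,x_{n+1})$ by substituting $z_{c(p)}$ for $x_p$ for all $p\in Y$.
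The convexity of $P$ determines the signs of all these coefficients.

\begin{lemma}\label{lem:signs}
The determinant can be scaled so that $\delta_\emptyset=\varepsilon_0$. Then $\varepsilon_{\max Y}\,\delta_Y>0$ for every rainbow set $Y$.
\end{lemma}

\begin{proof}
Consider a determinant of $n+1$ distinct facet forms, $n$ of which define a vertex of $P$.
As a function of the remaining entry, it is a nonzero multiple of the evaluation at this vertex. This gives a first rule: the determinant is nonzero, and its sign is the same for all choices of the remaining facet form.
Now let $e\cup a$ and $e\cup b$ be adjacent vertices, and let the facet form $f$ vanish at neither of them.
The first rule and the identity $\det(e,a,b)=-\det(e,b,a)$ give a second rule: $\det(e,a,f)$ and $\det(e,b,f)$ have opposite signs.

Let $Y$ be rainbow, and let $q>\max Y$ be a letter with $\varepsilon_q\neq\varepsilon_{\max Y}$.
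We write $Y\ast q$ for the set obtained from $Y$ by removing its letter of color $c(q)$, if there is one, and adding $q$.
The set
$$F(Y,q):=\big(G\setminus(Y\cup q)\big)\cup c(Y)$$
has $n$ elements, and both $Y$ and $Y\ast q$ are compatible with it. By~\eqref{eq:faces} it defines a vertex of $P$.
The entries of $[Y]$ are the forms in $F(Y,q)$ together with $x_q$.

If $c(q)\notin c(Y)$, replacing $x_q$ by $z_{c(q)}$ turns $[Y]$ into $[Y\ast q]$, and $|Y\ast q|=|Y|+1$.
If $c(q)=c(p)$ for some $p\in Y$, replacing $x_q$ by $x_p$ turns $[Y]$ into $-[Y\ast q]$, and $|Y\ast q|=|Y|$.
In both cases the first rule yields
\begin{equation}\label{eq:move}
\delta_Y\,\delta_{Y\ast q}<0 .
\end{equation}
For $p\in Y$ with $p\neq\max Y$, the vertices $F(Y,q)$ and $F(Y\setminus p,q)$ are adjacent. By the second rule, $\delta_Y$ and $\delta_{Y\setminus p}$ have the same sign.

Since $\varepsilon_n\neq\varepsilon_{n+1}$, a letter $q$ as above exists whenever $\max Y\leq n$.
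For these $Y$, the coefficient $\delta_Y$ is therefore nonzero, and its sign $\sigma_{\max Y}$ depends only on $\max Y$.
If $n+1\in Y$, then $c(n)=c(n+1)$ implies that $Y=Y'\ast(n+1)$ for a rainbow set $Y'$ with maximum $n$. So $\delta_Y$ has the sign $\sigma_{n+1}:=-\sigma_n$.
By~\eqref{eq:move}, $\varepsilon_p\neq\varepsilon_q$ implies $\sigma_p\neq\sigma_q$ for all $0\leq p<q\leq n+1$.
Hence $\varepsilon_p\sigma_p$ does not depend on $p$.
\end{proof}

We fix this scaling and collect the terms of~\eqref{eq:D} by their last letter:
\begin{equation}\label{eq:t}
t_p:=\sum_{\max Y=p}|\delta_Y|\prod_{q\in Y}s_q,\qquad\text{so that}\qquad D=\varepsilon_0\Big(1+\sum_{p\in T}t_p-\sum_{p\in S}t_p\Big).
\end{equation}
Each $t_p$ is $s_p$ times a nonzero polynomial in $s_1,\ldots,s_{p-1}$ with positive coefficients.
Thus $s\mapsto t$ is a triangular birational map, which restricts to a diffeomorphism of the positive orthant and preserves $\dlog s_1\wedge\cdots\wedge\dlog s_n$.

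From now on we substitute
$$s_p=x_p/z_{c(p)},$$
so that the $s_p$ and $t_p$ become rational functions on $\PP^n$.
With the values of the $s_p$ at a given point, all $n+1$ linear forms in~\eqref{eq:D} vanish at that point. So $D=0$, and we may define
\begin{equation}\label{eq:u}
u:=\sum_{p\in S}t_p=1+\sum_{p\in T}t_p .
\end{equation}
Let $\Lambda\subset\mathbb C^{n+1}$ be the affine hyperplane given by the second equality in~\eqref{eq:u}, and let $\Lambda_{>0}=\Lambda\cap\R^{n+1}_{>0}$.
We also set $\mu:=\bigwedge_{p=1}^n\dlog(x_p/x_{n+1})$. As $\delta_\emptyset\neq0$, this form is regular and nowhere zero on the interior $P^\circ$ of $P$.

\begin{lemma}\label{lem:diffeo}
The map $t=(t_1,\ldots,t_{n+1}):\PP^n\dashrightarrow\Lambda$ is birational and restricts to a diffeomorphism $P^\circ\to\Lambda_{>0}$. Moreover
\begin{equation}\label{eq:mu}
\mu=\pm\frac{dt_1\wedge\cdots\wedge dt_n}{t_1t_2\cdots t_{n+1}} .
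\end{equation}
\end{lemma}

\begin{proof}
On $P^\circ$ all $s_p$ and $t_p$ are regular and positive, and $D(s_1,\ldots,s_n,0)=\pm t_{n+1}\neq0$.
So the first $n$ linear forms in~\eqref{eq:D} are independent, and a point of $P^\circ$ is recovered from its values $s_1,\ldots,s_n$ as their common zero.
By Cramer's rule, $t$ is birational and injective on $P^\circ$.

In the chart $x_{n+1}=1$ we have $\dlog s_p=(dx_p-s_p\,dz_{c(p)})/x_p$. Hence
$$\dlog t_1\wedge\cdots\wedge\dlog t_n=\dlog s_1\wedge\cdots\wedge\dlog s_n=\pm D(s_1,\ldots,s_n,0)\,\mu=\pm t_{n+1}\,\mu .$$
This proves~\eqref{eq:mu} and shows that $t$ is a local diffeomorphism on $P^\circ$.

As $\Lambda_{>0}$ is connected, it remains to see that the image of $P^\circ$ is closed in it.
Otherwise some sequence in $P^\circ$ tends to a boundary point of $P$ while its image converges in $\Lambda_{>0}$.
Then each ratio $s_p$ has a finite positive limit. So $x_p$ vanishes at the boundary point if and only if $z_{c(p)}$ does.
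Since some facet form vanishes there, all forms in one of the sets $Z_j$ vanish. This is impossible, because $Z_j$ is a non-face.
\end{proof}

\begin{lemma}\label{lem:form}
We have $\Omega_P=\pm u\mu$.
\end{lemma}

\begin{proof}
We first assume that $\HP$ is simple. For a rainbow set $Y$, let
$$m_Y=|\delta_Y|\prod_{p\in Y}x_p\prod_{j\in C\setminus c(Y)}z_j .$$
By~\eqref{eq:u}, the product $A':=u\prod_jz_j$ is a nonzero form of degree $r$ with the two expressions
\begin{equation}\label{eq:two}
A'=\sum_{Y\text{ of sign }+}m_Y=\sum_{Y\text{ of sign }-}m_Y .
\end{equation}
Let $K\cup J$ be a non-face. On the linear space it defines, $m_Y$ vanishes unless $Y$ is compatible with $K\cup J$.
By~\eqref{eq:faces}, one of the two sums in~\eqref{eq:two} vanishes there term by term. So $A'$ vanishes on $\RP$.
By the theorem of Kohn and Ranestad, $A'$ is an equation of the adjoint. Comparing with~\eqref{eq:canonical}, we see that $u\mu$ is a constant multiple of $\Omega_P$.

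For $i\in S$, the set $G\setminus i=F(\emptyset,i)$ defines a vertex at which all $t_p$ with $p\in T$ vanish. So $u=1$ at this vertex, and $u\mu$ has iterated residue $\pm1$. The constant is therefore $\pm1$.

If $\HP$ is not simple, we perturb the facet forms so that it becomes simple. This does not change $\Delta_P$, since $P$ is a simple polytope.
At a point of $P^\circ$, the form $u\mu$ depends continuously on the facet forms. So does $\Omega_P$, being a dual volume. The identity follows in the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Fix $i\in S$, and let $y_1,\ldots,y_n$ be the functions
$$t_p\quad(p\in T)\qquad\text{and}\qquad t_p/t_i\quad(p\in S\setminus i).$$
By~\eqref{eq:u}, they are birational coordinates on $\Lambda$ which identify $\Lambda_{>0}$ with $\R^n_{>0}$.
Modulo the $dt_p$ with $p\in T$, the sum $u=\sum_{p\in S}t_p$ is constant, and so
$$\bigwedge_{p\in S\setminus i}\dlog\frac{t_p}{t_i}\;\equiv\;\frac{u}{\prod_{p\in S}t_p}\bigwedge_{p\in S\setminus i}dt_p .$$
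On $\Lambda$, the products of any $n$ of the forms $dt_p$ agree up to sign. Hence~\eqref{eq:mu} gives $\dlog y_1\wedge\cdots\wedge\dlog y_n=\pm u\mu$.
Lemmas~\ref{lem:diffeo} and~\ref{lem:form} conclude the proof.
\end{proof}

\begin{example}
The pentagon in Example~\ref{ex:pentagon} belongs to the word with colors $a,b,b$ and signs $(\varepsilon_0,\ldots,\varepsilon_3)=(+,-,+,-)$.
In the coordinates used there, $(x_1,x_2,x_3)=(u,\,u+v-1,\,v)$ and $(z_a,z_b)=(2-u,\,2-v)$. We find
$$t_1=s_1,\qquad t_2=2s_2(1+s_1),\qquad t_3=s_3(1+3s_1),\qquad t_1+t_3=1+t_2,$$
and $(y_1,y_2)=(t_2,\,t_1/t_3)$.
\hfill$\diamondsuit$
\end{example}

We close this section with a contraction that leaves all faces of $P$ intact. It is not needed for the theorems in the introduction.
We use a result of Gongyo~\cite{Gon}: for a projective $\mathbb Q$-factorial dlt pair $(X,B)$ such that $K_X+B$ has numerical dimension $\kappa_\sigma=0$, the minimal model program with scaling of an ample divisor ends in a log minimal model.
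For the terminology see~\cite{KM,Nak}.

\begin{proposition}\label{prop:mmp}
If $\HP$ is simple, there is a real birational map from $\PP^n$ to a normal projective variety $V$ which is an open embedding on $\PP^n\setminus A_P\supset P$, and such that $\Omega_P$ has no zeros on $V$.
The polar divisor $B$ of $\Omega_P$ forms a dlt pair with $V$, whose strata are the closures of the faces of $P$.
\end{proposition}

\begin{proof}
The adjoint does not meet $P$, since its affine equation is the sum of the non-negative numerators of the Wachspress coordinates, which have no common zero on $P$.
On the blowup $X$ of Remark~\ref{rem:blowup}, the divisor of $\Omega_P$ is $Z-\tHP$, where $Z$ is effective, lies over $A_P$, and contains no stratum of $\tHP$.

Let $f:W\to X$ and $g:W\to(\PP^1)^n$ resolve a positive parametrization.
A component of $f^\ast Z$ has log discrepancy at least one with respect to $(X,\tHP)$. Hence $\Omega_P$ vanishes along it, and so it is $g$-exceptional.
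An effective exceptional divisor has $\kappa_\sigma=0$, and $\kappa_\sigma$ is invariant under birational pullback~\cite[Ch.~V]{Nak}.
Since $K_X+\tHP\sim Z$, Gongyo's theorem yields a log minimal model $(V,B)$ of $(X,\tHP)$.

The Picard group of $X$ is generated by real divisors, so every step of the program is defined over $\R$.
Every contracted curve lies in the transform of $Z$, so $X\setminus Z$ embeds in $V$. The transform $Z_V$ of $Z$ on $V$ is nef.
We may assume that $W$ dominates $V$. The pullback of $Z_V$ is then effective and bounded by $f^\ast Z$, hence $g$-exceptional. By the negativity lemma, $Z_V=0$.
Finally, discrepancies do not decrease in the program, so no new strata arise.
\end{proof}

The strata of $(V,B)$ are rational normal varieties with rational singularities, so they carry no holomorphic top forms.
By adjunction, the residue of $\Omega_P$ on each of them has no zeros and has its poles along the next strata.
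Thus $(V,P)$ is a simplex-like positive geometry as defined in~\cite[\S3.1]{Lam}.

\section{Linkage}\label{sec:linkage}

Two proper ideals $I$ and $I'$ in a regular local ring are \emph{linked} if $I'=\mathfrak a:I$ and $I=\mathfrak a:I'$ for a complete intersection $\mathfrak a\subset I\cap I'$.
If $I$ is Cohen--Macaulay and $\mathfrak a\subsetneq I$ is a complete intersection of the same height, then $I$ is linked to $\mathfrak a:I$~\cite{PS}.
An ideal is \emph{licci} if a finite chain of links joins it to a complete intersection.
This property passes to flat local extensions and to localizations at primes containing the ideal.
We call a homogeneous ideal licci if its localization at the homogeneous maximal ideal is.

The Stanley--Reisner ideal $I_\Delta\subset\Bbbk[x_i\mid i\in E]$ of a sphere is Gorenstein of height $r+1$, and its minimal free resolution ends in multidegree $(1,\ldots,1)$.
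Conversely, every Gorenstein squarefree monomial ideal is of this form once the unused variables are discarded~\cite[Ch.~II]{Sta}.
One half of Theorem~\ref{thm:licci} comes from the following obstruction.

\begin{theorem}[{Huneke--Ulrich \cite[Cor.~5.13]{HU87}}]\label{thm:HU}
Let $I$ be a homogeneous Cohen--Macaulay ideal of height $g$ in a standard graded polynomial ring over $\Bbbk$, generated in degrees at least $m$.
If all shifts in the last module of its minimal free resolution are at most $(g-1)m$, then $I$ is not licci.
\end{theorem}

The other half comes from a double link, in the spirit of the basic double links of Lazarsfeld and Rao~\cite{LR}.

\begin{lemma}\label{lem:link}
Let $\Delta$ be a sphere and $v$ a vertex such that $E\setminus v$ is a disjoint union of $r$ non-faces.
If $I_{\lk(v)}$ is licci, then so is $I_\Delta$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the complex on $E\setminus v$ whose missing faces are the $r$ given sets.
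It is a join of boundaries of simplices, hence a sphere of the same dimension as $\Delta$, and $I_\Sigma$ is a complete intersection of height $r$.
Let $B\subset\Sigma$ be generated by those facets of $\Sigma$ that belong to $\Delta$, and let $B'$ be generated by the others.
Every face of $\Delta$ that avoids $v$ lies in a facet that avoids $v$, so $B$ consists of exactly these faces.

A ridge of $\Sigma$ lies in $\lk(v)$ if and only if exactly one of its two facets in $\Sigma$ lies in $B$.
A face of $B\cap B'$ lies in such a ridge, because the facets of $\Sigma$ containing it are connected through ridges containing it. Hence $\lk(v)=B\cap B'$.

Let $\mathfrak b$ and $\mathfrak b'$ be the ideals generated by $I_B$ and $I_{B'}$ in the reduced ring $R=\Bbbk[\Sigma][x_v]$. Then $\mathfrak b\mathfrak b'=0$.
The ideals generated in $R$ by $I_{\lk(v)}$ and $I_\Delta$ are
$$I'=\mathfrak b+\mathfrak b'\qquad\text{and}\qquad I=\mathfrak b+x_vI'=\mathfrak b+x_v\mathfrak b' .$$
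Let $f\in\mathfrak b$ be the sum of the monomials of the facets of $B'$, and let $f'\in\mathfrak b'$ be the analogous sum for $B$.
The elements $h=f+x_vf'$ and $h'=f+f'$ vanish on no component of $\mathrm{Spec}\,R$, so they are nonzerodivisors. We have
$$h'I=f\mathfrak b+x_vf'\mathfrak b'=hI',\qquad\text{and therefore}\qquad (h):I=(hh'):h'I=(h'):I' .$$
The preimages of $(h)\subset I$ and $(h')\subset I'$ in the polynomial ring are complete intersections of height $r+1$.
After localizing at the origin, $I_\Delta$ and the extension of $I_{\lk(v)}$ are thus linked to the same ideal, or they are both complete intersections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:licci}]
A simplex is a lexicographic section: take one color and $\varepsilon_0\neq\varepsilon_1=\cdots=\varepsilon_{n+1}$.
So Theorem~\ref{thm:structure} and Remark~\ref{rem:spheres} show that $\tau>r$ if and only if $\Delta$, without its ghosts, is the nerve of a lexicographic section.

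Suppose that $\tau\leq r$. Clearing denominators in an optimal cover, we find integers $a_i\geq0$ and $m\geq1$ with $\sum_ia_i\leq rm$ and $\sum_{i\in M}a_i\geq m$ for all missing faces $M$.
The set $K=\{i\mid a_i=0\}$ is a face.
Localizing $I_\Delta$ at the prime $(x_i\mid i\notin K)$ gives the localization at the origin of $I_{\lk(K)}$ over the field $\Bbbk(x_i\mid i\in K)$.
The flat substitution $x_i\mapsto x_i^{a_i}$ turns $I_{\lk(K)}$ into a Gorenstein ideal of height $r+1$, generated in degrees at least $m$, with last shift $\sum_i a_i\leq rm$.
By Theorem~\ref{thm:HU} this ideal is not licci, and hence neither is $I_\Delta$.

Suppose that $\tau>r$. We use induction on $n$, starting from $n=0$, where $I_\Delta$ is the maximal ideal.
The boundary of a simplex defines a complete intersection, so we may assume that $\Delta=\Delta_w$. Let $v$ be the letter $n+1$.
Then $E\setminus v$ is the disjoint union of the $r$ non-faces $N_{n+1}$ and $Z_j$ for $j\neq c(n+1)$.
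If $v$ is a ghost, then $\Delta$ is contained in the sphere $\Sigma$ with these missing faces and has the same dimension. So $\Delta=\Sigma$, and $I_\Delta$ is a complete intersection.
Otherwise $\lk(v)$ satisfies $\tau>r$, and we conclude by the induction hypothesis and Lemma~\ref{lem:link}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:unique} and~\ref{prop:monomials} give (b)$\Rightarrow$(a)$\Rightarrow$(d) as well as the last assertion.
Conditions (d), (e) and (f) are equivalent by Theorem~\ref{thm:licci}, and (e) implies (c) by Theorem~\ref{thm:param}.
Finally, (c) implies (b), with the model $(\PP^1)^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
If $d\leq n+3$, then $I_{\Delta_P}$ is Gorenstein of height at most three, and such ideals are licci~\cite{Wat}.
The constant vector $\frac12$ is a cover of $\Delta_P$. So $\tau\leq r$ for $d\geq2n+2$, and $\tau<r$ for $d\geq2n+3$.

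Consider an $n$-cube with pairs of opposite facets $a_i,b_i$, and cut off the vertex $a_1\cap\cdots\cap a_n$ by a new facet $e$. Then $d=2n+1$ and $r=n$.
The missing faces are the sets $\{a_i,b_i\}$, $\{e,b_i\}$ and $\{a_1,\ldots,a_n\}$.
Taking those of the first kind $n-1$ times and the others once, we get $n^2+1$ sets which contain each facet $n$ times. Hence $\tau\geq n+1/n>r$.

For $n=2$ nothing more is needed. For $n=3$ it remains to consider the five simple types with seven facets, see~\cite[\S4]{KR}.
One is the cut cube above. The pentagonal prism has $\tau=\frac52+1>3$.
The other three have a hexagonal facet, so their nerves have a link with $\tau=r=3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:faces}]
A facet hyperplane is a divisor over $(\PP^1)^n$ along which the form~\eqref{eq:dlog} has a pole. Every such divisor is toric.
After a monomial change of coordinates, $y_1$ vanishes along it to order one, and $y_2,\ldots,y_n$ restrict to birational coordinates on it.
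Taking residues shows that the facet satisfies~\eqref{eq:dlog} as well. By induction, so does every face.
If the arrangement of a face is simple, we can apply the implication (b)$\Rightarrow$(e) of Theorem~\ref{thm:main}.
The arrangement of a convex polygon is always simple, since at most two of its edge lines pass through any point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL} N.~Arkani-Hamed, Y.~Bai and T.~Lam, \emph{Positive geometries and canonical forms}, J. High Energy Phys. 2017, no.~11, 039.

\bibitem{BCJ} O.~P.~Bhardwaj, T.~Chau and O.~Javadekar, \emph{On licci squarefree monomial ideals}, arXiv:2603.14043.

\bibitem{Gaetz} C.~Gaetz, \emph{Canonical forms of polytopes from adjoints}, arXiv:2504.07272.

\bibitem{Gon} Y.~Gongyo, \emph{On the minimal model theory for dlt pairs of numerical log Kodaira dimension zero}, Math. Res. Lett. 18 (2011), 991--1000.

\bibitem{GNW} L.~Guerrieri, X.~Ni and J.~Weyman, \emph{Generic models of licci ideals parametrized by Schur functors}, arXiv:2506.09598.

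\bibitem{How} J.~A.~Howald, \emph{Multiplier ideals of monomial ideals}, Trans. Amer. Math. Soc. 353 (2001), 2665--2671.

\bibitem{HU87} C.~Huneke and B.~Ulrich, \emph{The structure of linkage}, Ann. of Math. 126 (1987), 277--334.

\bibitem{HU07} C.~Huneke and B.~Ulrich, \emph{Liaison of monomial ideals}, Bull. London Math. Soc. 39 (2007), 384--392.

\bibitem{KTY} K.~Kimura, N.~Terai and K.~Yoshida, \emph{Licci squarefree monomial ideals generated in degree two or with deviation two}, J. Algebra 390 (2013), 264--289.

\bibitem{KR} K.~Kohn and K.~Ranestad, \emph{Projective geometry of Wachspress coordinates}, Found. Comput. Math. 20 (2020), 1135--1173. Numbering as in arXiv:1904.02123.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem{Lam} T.~Lam, \emph{An invitation to positive geometries}, arXiv:2208.05407.

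\bibitem{LR} R.~Lazarsfeld and P.~Rao, \emph{Linkage of general curves of large degree}, in: Algebraic Geometry -- Open Problems, Lecture Notes in Math. 997, Springer, 1983, 267--289.

\bibitem{MMM} P.~Mantero, M.~Mastroeni and J.~McCullough, \emph{Quadratic and Koszul licci ideals}, arXiv:2611.01224.

\bibitem{Nak} N.~Nakayama, \emph{Zariski-decomposition and Abundance}, MSJ Memoirs 14, 2004.

\bibitem{PS} C.~Peskine and L.~Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques I}, Invent. Math. 26 (1974), 271--302.

\bibitem{Sta} R.~P.~Stanley, \emph{Combinatorics and Commutative Algebra}, 2nd ed., Birkh\"auser, 1996.

\bibitem{Wachs} E.~Wachspress, \emph{A Rational Finite Element Basis}, Academic Press, 1975.

\bibitem{War} J.~Warren, \emph{Barycentric coordinates for convex polytopes}, Adv. Comput. Math. 6 (1996), 97--108.

\bibitem{Wat} J.~Watanabe, \emph{A note on Gorenstein rings of embedding codimension three}, Nagoya Math. J. 50 (1973), 227--232.

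\end{thebibliography}

\end{document}
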